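\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\otilde}{\widetilde{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\maxcut}{\textsc{MaxCut}}
\newcommand{\Vote}{\textsc{Vote}}
\newcommand{\Grow}{\textsc{Grow}}
\newcommand{\Peel}{\textsc{Peel}}

\title{A Simple Combinatorial Approximation Algorithm\\ for \maxcut{} using Evolving Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kale and Seshadhri proved that for each constant $b>1.5$, a combinatorial algorithm with running time $\otilde(n^b)$ approximates \maxcut{} within a constant factor larger than $1/2$. We give a short, self-contained proof of this theorem, which also extends it to every $b>1$. At $b=1.44$ the factor is already $0.531$.

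The algorithm grows a partial cut from a single vertex by repeated majority votes against a random threshold. This is a signed form of the evolving set process. Its analysis consists of two one-step inequalities and one application of Jensen's inequality.
\end{abstract}

\section{Introduction}

An instance of \maxcut{} is a graph $G=(V,E)$ on $n$ vertices with nonnegative edge weights. The goal is to split $V$ into two sides so that the edges between the sides weigh as much as possible. Placing the vertices greedily cuts half of the total weight, and so gives a $1/2$-approximation.

Goemans and Williamson~\cite{GW95} reached the factor $0.878$ with semidefinite programming. Trevisan~\cite{Tre09} showed that eigenvector computations suffice for $0.531$, and Soto~\cite{Sot09} raised the guarantee for that algorithm to $0.614$. Trevisan asked whether one can beat $1/2$ by a \emph{combinatorial} algorithm. The term is informal: it excludes numerical matrix computations, and allows random choices, counting and comparisons.

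Kale and Seshadhri~\cite{KS11} answered this question with an algorithm based on the parities of random walks. Their proof has several layers. A spectral argument shows that a random vertex is a good start for the power method. Concentration bounds show that sampled walks estimate the resulting vector, and the Trevisan--Soto rounding is adapted to tolerate the errors. To get below quadratic time, they add a local partitioning procedure, analyzed through empirical Lov\'asz--Simonovits curves, and a second level of recursion. We give a proof that needs none of these steps.

\subsection{Our contributions}

1. We prove the following theorem. Here $\otilde$ hides polylogarithmic factors.

\begin{theorem}\label{thm:main}
Fix constants $b>1$ and $0<c<\min\{1/32,\,(b-1)/14\}$. There is a randomized combinatorial algorithm for weighted \maxcut{} that runs in time $\otilde(|E|+n^b)$ and returns a $(1/2+c)$-approximation with probability at least $1-1/n$.
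\end{theorem}

The term $|E|$ is the cost of reading the graph and sampling its edges. It is also paid in~\cite{KS11}, where running times are stated after a linear-time reduction to sparse graphs. Thus the case $b>1.5$ is their main theorem (Theorem~1.1 there).

\medskip\noindent
2. The proof is short and is contained in Sections~\ref{sec:vote} and~\ref{sec:peel}. Apart from elementary inequalities, it uses only the spectral theorem and, for the initial edge sampling, Hoeffding's inequality. No Cheeger-type rounding lemma or mixing estimate is invoked, and no degree bound is needed.

\medskip\noindent
3. The algorithm never stores or estimates a real vector. It labels vertices with $-1$, $0$ or $+1$, counts labeled neighbors, and compares the counts with a random threshold. As in~\cite{KS11}, eigenvalues occur only in the analysis.

\subsection{Related work}

The outer loop of our algorithm is Trevisan's~\cite{Tre09}, and it is used in~\cite{KS11} as well: find a partial cut that beats $1/2$ on the edges it touches, remove it, and continue. Thresholding a signed vector at a random level, and sparsifying by edge sampling, also appear in~\cite{Tre09}.

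The inner loop adapts the \emph{evolving set process} of Morris and Peres~\cite{MP05}, which is closely related to a construction of Diaconis and Fill~\cite{DF90}. From Morris and Peres we take the use of $\sqrt{\text{volume}}$ as a potential, and the idea of separating thresholds above and below $1/2$. Andersen and Peres~\cite{AP09} turned the volume-biased version of the process into a local algorithm for sparse cuts. Oveis Gharan and Trevisan~\cite{OT12} showed that one can run it for logarithmically many steps even at constant conductance, at the price of a small polynomial overhead. We make the same trade, through the same inequality for powers of a positive semidefinite matrix.

Li and Peng~\cite{LP13} use the signed form of that inequality to find a nearly bipartite subgraph locally, by truncated power iteration and sweep cuts. Macgregor and Sun~\cite{MS21} solve that problem with PageRank on the double cover, cancelling mass between the two copies of a vertex. For directed graphs they run ordinary evolving sets on a cover. Both papers look for one subgraph and bound the time in terms of a target volume. Parities of random walks also underlie the bipartiteness tester of Goldreich and Ron~\cite{GR99}, for which Fei and Rubinfeld~\cite{FR26} recently gave a new analysis. That tester does not output a cut.

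What we add is an evolving set process on signed labelings, in which opposite votes cancel, run without volume biasing. To our knowledge, this process and its application to \maxcut{} are new.

\section{Algorithm Overview and Intuition}

Suppose that some vertices have been labeled $+1$ or $-1$. Each labeled vertex would like its neighbors to take the opposite label, and itself to keep the label it has. So let every vertex count these votes. We draw one random threshold for the whole graph. A vertex whose margin clears the threshold takes the winning label, and every other vertex becomes unlabeled. We start from a single labeled vertex and repeat the vote $\ell=O(\log n)$ times, stopping as soon as the labeling is noticeably better than a random one.

Measure a labeling by its \emph{volume}, the total degree of its labeled vertices. Three facts drive the analysis.
\begin{enumerate}
\item A vote does not increase the expected volume. Hence a run is cheap on average.
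\item While the labeling is not good, the expected \emph{square root} of the volume drops by a fixed factor with every vote. Hence runs that never meet a good labeling carry almost none of the final volume.
\item If the graph has a cut containing a fraction $\lambda$ of its edges, then on average over the starting vertex, at least a fraction $\lambda^\ell$ of the volume survives $\ell$ votes.
\end{enumerate}
When $\lambda$ is close to $1$, the decay in the third fact is slower than the decay in the second. The surviving volume must then come from runs that met a good labeling. Most runs die out at once, but the expected volume of the output is within a factor $O(\ell\lambda^{-\ell})$ of the expected work. This factor is a small power of $n$.

We therefore keep starting runs at random vertices, and we remove each good labeling that we find. Before long, the remaining graph has no cut with more than a fraction $\lambda$ of its edges. We beat $1/2$ on the removed edges because the labelings are good. We beat it on the remaining edges because cutting half of them is a $1/(2\lambda)$-approximation.

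\section{The Threshold Vote}\label{sec:vote}

Throughout, $n\ge2$ is the number of vertices of the input and $\delta\in(0,1/32]$ is a constant. We set
\[
\lambda=\frac1{1+2\delta}\ \ge\ \frac{16}{17},\qquad \ell=\lceil 7\ln(4n)\rceil .
\]
In this section $H$ is an unweighted multigraph with no loops, at most $n$ vertices, and $m\ge1$ edges. Isolated vertices are ignored, so each vertex $j$ has degree $d_j\ge1$. Sums over edges or neighbors count multiplicities. We write $\mc(H)$ for the largest number of edges in a cut of $H$.

\begin{definition}[Labeling, volume, gain]
A \emph{labeling} $y$ assigns $-1$, $0$ or $+1$ to each vertex. Its \emph{support} is the set of vertices with nonzero label. Define
\[
\vol(y)=\sum_j d_j|y(j)|,\qquad \gain(y)=-\sum_{\{j,k\}\in E(H)}y(j)y(k).
\]
The labeling is \emph{good} if $\gain(y)\ge\vol(y)/16$.
\end{definition}

The gain is the number of cut edges minus the number of uncut edges inside the support. The zero labeling is good. Let $e_i$ be the labeling that is $+1$ at $i$ and $0$ elsewhere.

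\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\Vote \qquad {\bf Input:} Graph $H$, labeling $y$.
\begin{enumerate}\itemsep0pt
\item For each vertex $j$, let $a(j)=-\sum_{k\sim j}y(k)$ and $s(j)=d_jy(j)+a(j)$.
\item Draw a single threshold $t$ uniformly from $(0,1)$.
\item Set $y'(j)=\operatorname{sign}s(j)$ if $|s(j)|\ge 2d_jt$, and $y'(j)=0$ otherwise. Return $y'$.
\end{enumerate}
\end{minipage}}

\medskip
\fbox{\begin{minipage}{0.94\textwidth}
\Grow \qquad {\bf Input:} Graph $H$, starting vertex $i$.
\begin{enumerate}\itemsep0pt
\item Set $y=e_i$.
\item Repeat $\ell$ times: if $y$ is good, return $y$; otherwise replace $y$ by $\Vote(y)$.
\item Return the zero labeling.
\end{enumerate}
\end{minipage}}
\end{center}

The score $s(j)$ vanishes outside the support and its neighborhood. So a vote, or a test for goodness, only has to scan the edges at the support, and takes expected time $O(1+\vol(y))$.\footnote{No real arithmetic is needed. Generate the binary digits of $t$ on demand, and those of $|s(j)|/(2d_j)$ by integer long division. A comparison ends at the first disagreement, after two digits in expectation.} The following lemma is the heart of the paper.

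\begin{lemma}\label{lem:grow}
$\Grow(i)$ returns a good labeling in expected time $O(\ell d_i)$. If $\mc(H)\ge\lambda m$, then
\[
\sum_i\E\big[\vol(\Grow(i))\big]\ \ge\ \lambda^\ell m .
\]
\end{lemma}

We prove the three facts from the overview as three claims, and then combine them. From the definition of $a$,
\begin{equation}\label{eq:a}
|a(j)|\le d_j,\qquad \sum_j|a(j)|\le\vol(y),\qquad \sum_j y(j)a(j)=2\gain(y).
\end{equation}
Let $M$ be the linear map
\[
(My)(j)=\frac12\Big(y(j)-\frac1{d_j}\sum_{k\sim j}y(k)\Big).
\]
For a labeling $y$ we have $(My)(j)=s(j)/(2d_j)\in[-1,1]$. Thus $y'(j)$ equals the sign of $(My)(j)$ when $t\le|(My)(j)|$, and is zero otherwise.

\begin{claim}\label{clm:mean}
If $y'=\Vote(y)$, then $\E[y']=My$ and $\E[\vol(y')]\le\vol(y)$.
\end{claim}

\begin{proof}
Vertex $j$ is labeled with probability $|(My)(j)|$, and its label is then the sign of $(My)(j)$. This gives the first statement. By~\eqref{eq:a},
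\[
\E[\vol(y')]=\frac12\sum_j|s(j)|\le\frac12\sum_j\big(d_j|y(j)|+|a(j)|\big)\le\vol(y).\qedhere
\]
\end{proof}

\begin{claim}\label{clm:sqrt}
If $y$ is not good and $y'=\Vote(y)$, then $\E\big[\sqrt{\vol(y')}\,\big]\le\sqrt{\tfrac34\vol(y)}$.
\end{claim}

\begin{proof}
Let $\omega=1$ if $t\le1/2$, and $\omega=3$ if $t>1/2$. Fix a vertex $j$, and put $z=|(My)(j)|$ and $r=a(j)/d_j\in[-1,1]$. Then
\[
\E\big[\omega\,|y'(j)|\big]=\int_0^z\omega\,dt=z+\max\{2z-1,0\}.
\]
If $y(j)=0$, then $z=|r|/2\le1/2$, and the right side equals $|r|/2$. If $y(j)=\pm1$, then $z=(1+y(j)r)/2$ and $\max\{2z-1,0\}=(y(j)r+|r|)/2$. In both cases,
\[
\E\big[\omega\,|y'(j)|\big]=\frac{|y(j)|+|r|}2+y(j)r .
\]
Multiply by $d_j$, sum over $j$, and use~\eqref{eq:a}. Since $y$ is not good,
\[
\E[\omega\vol(y')]\le\vol(y)+2\gain(y)\le\tfrac98\vol(y).
\]
Now $\E[1/\omega]=2/3$, so the Cauchy--Schwarz inequality gives
\[
\Big(\E\big[\sqrt{\vol(y')}\,\big]\Big)^2\le\E[1/\omega]\cdot\E[\omega\vol(y')]\le\tfrac23\cdot\tfrac98\vol(y)=\tfrac34\vol(y).\qedhere
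\]
\end{proof}

For the analysis, let the votes continue without stopping: $y_0=e_i$, and $y_{k+1}=\Vote(y_k)$ for $0\le k<\ell$. Write $\E_i$ for expectation over this sequence. Then $\Grow(i)$ is the first good labeling among $y_0,\dots,y_{\ell-1}$, or zero if there is none.

\begin{claim}\label{clm:survive}
If $\mc(H)\ge\lambda m$, then $\sum_i\E_i[\vol(y_\ell)]\ge2m\lambda^\ell$.
\end{claim}

\begin{proof}
Use the inner product $\langle u,v\rangle=\sum_jd_ju(j)v(j)$. We have
\[
\langle u,Mv\rangle=\frac12\sum_{\{j,k\}\in E(H)}\big(u(j)-u(k)\big)\big(v(j)-v(k)\big),
\]
so $M$ is self-adjoint with nonnegative eigenvalues. Let $x$ be the $\pm1$ labeling of a maximum cut. Then $\langle x,x\rangle=2m$ and $\langle x,Mx\rangle=2\mc(H)\ge2m\lambda$.

Expand $x/\sqrt{2m}$ in an orthonormal eigenbasis. The squared coefficients form a probability distribution on the eigenvalues, with mean at least $\lambda$. By Jensen's inequality its $\ell$th moment is at least $\lambda^\ell$. That is, $\langle x,M^\ell x\rangle\ge2m\lambda^\ell$.

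Every labeling $y$ satisfies $\vol(y)\ge x(i)\langle x,y\rangle$, and Claim~\ref{clm:mean} gives $\E_i[y_\ell]=M^\ell e_i$. Hence
\[
\sum_i\E_i[\vol(y_\ell)]\ge\sum_ix(i)\langle x,M^\ell e_i\rangle=\langle x,M^\ell x\rangle\ge2m\lambda^\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
The output is good by construction. By Claim~\ref{clm:mean}, $\E_i[\vol(y_k)]\le d_i$ for every $k$, which gives the time bound.

Let $B_k$ be the event that none of $y_0,\dots,y_{k-1}$ is good. The event $B_{k+1}$ is contained in $B_k$ and is determined by $y_0,\dots,y_k$. So Claim~\ref{clm:sqrt} gives
\[
\E_i\big[\sqrt{\vol(y_{k+1})}\,\one_{B_{k+1}}\big]\le\sqrt{3/4}\;\E_i\big[\sqrt{\vol(y_k)}\,\one_{B_k}\big].
\]
Iterating from $\vol(y_0)=d_i$, and using $\vol(y_\ell)\le2m$, we get
\begin{equation}\label{eq:bad}
\E_i\big[\vol(y_\ell)\one_{B_\ell}\big]\le\sqrt{2m}\;\E_i\big[\sqrt{\vol(y_\ell)}\,\one_{B_\ell}\big]\le\sqrt{2md_i(3/4)^\ell}.
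\end{equation}
If $B_\ell$ fails, then some $y_k$ with $k<\ell$ is the first good labeling, and $\Grow(i)=y_k$. For each $k$ this event is determined by $y_0,\dots,y_k$. By Claim~\ref{clm:mean}, $\E_i[\vol(y_\ell)\mid y_0,\dots,y_k]\le\vol(y_k)$. Summing over $k$,
\begin{equation}\label{eq:good}
\E_i\big[\vol(y_\ell)(1-\one_{B_\ell})\big]\le\E\big[\vol(\Grow(i))\big].
\end{equation}
Add~\eqref{eq:bad} and~\eqref{eq:good}, and sum over $i$. Claim~\ref{clm:survive} and the bound $\sum_i\sqrt{d_i}\le\sqrt{2mn}$ give
\[
2m\lambda^\ell\le\sum_i\E\big[\vol(\Grow(i))\big]+2m\sqrt{n(3/4)^\ell}.
\]
Finally, $3/(4\lambda^2)\le867/1024<6/7<e^{-1/7}$, so $n(3/4)^\ell\le ne^{-\ell/7}\lambda^{2\ell}\le\lambda^{2\ell}/4$. The last term in the display is therefore at most $m\lambda^\ell$.
\end{proof}

\section{Recursive partitioning}\label{sec:peel}

The full algorithm calls \Grow{} from random vertices and removes what it finds. Degrees, volumes and goodness always refer to the current graph.

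\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\Peel \qquad {\bf Input:} Multigraph $H$ with $n$ vertices and $m\ge1$ edges. \quad {\bf Parameter:} $\delta$.
\begin{enumerate}\itemsep0pt
\item Repeat $R=\lceil2n\lambda^{-\ell}\ln(4m)\rceil$ times:
 \begin{enumerate}\itemsep0pt
 \item Pick one of the $n$ vertices uniformly at random, say $i$.
 \item If $i$ is not isolated in the current graph, run $\Grow(i)$ on that graph. Record the labeled support of the output as a \emph{piece}, and delete all edges incident to it.
 \end{enumerate}
\item Make each vertex that lies in no piece a piece of its own, with label $+1$.
\item Place the pieces one at a time. Keep the labels of a piece or negate them all, whichever cuts more of the original edges to the pieces already placed. Output the resulting cut.
\end{enumerate}
\end{minipage}}
\end{center}

The vertices of a recorded piece become isolated and are never labeled again. So the pieces are disjoint, and all original edges inside a piece are still present when it is recorded.

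\begin{lemma}\label{lem:peel}
\Peel{} runs in expected time $\otilde((n+m)\,n^{14\delta})$. With probability at least $3/4$, it cuts at least $(1/2+\delta)\mc(H)$ edges.
\end{lemma}

\subsection{Proof for \Peel}

Let $H_r$ be the graph after $r$ rounds, and let $m_r$ be its number of edges.

\begin{claim}\label{clm:value}
The output cuts at least $m/2+(m-m_R)/32$ edges.
\end{claim}

\begin{proof}
Step~3 cuts at least half of the edges between different pieces. Inside a piece with labeling $y$, the number of cut edges is half the number of edges plus $\gain(y)/2$. For a piece found in Step~1 we have $\gain(y)/2\ge\vol(y)/32$, and $\vol(y)$ is at least the number of edges deleted with that piece. In total $m-m_R$ edges are deleted.
\end{proof}

\begin{claim}\label{clm:progress}
With probability at least $3/4$, there is an $r\le R$ with $\mc(H_r)\le\lambda m_r$.
\end{claim}

\begin{proof}
Let $X_r=m_r$ if $\mc(H_q)>\lambda m_q$ for all $q\le r$, and let $X_r=0$ otherwise. In the first case $H_r$ has an edge, so $X_r\ge1$.

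Condition on the first $r$ rounds. If $X_r=0$, then $X_{r+1}=0$. Otherwise Lemma~\ref{lem:grow} applies to $H_r$, and the next round finds a labeling of expected volume at least $\lambda^\ell m_r/n$. The number of edges deleted is at least half that volume. Since $X_{r+1}\le m_{r+1}$, in both cases the conditional expectation of $X_{r+1}$ is at most $(1-\lambda^\ell/(2n))X_r$. Therefore
\[
\Pr[X_R\ge1]\le\E[X_R]\le m\exp\big(-R\lambda^\ell/(2n)\big)\le1/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Suppose that $r$ is as in Claim~\ref{clm:progress}. Then $\mc(H)\le(m-m_r)+\lambda m_r$. Since $(1/2+\delta)\lambda=1/2$,
\[
\Big(\frac12+\delta\Big)\mc(H)\le\Big(\frac12+\delta\Big)(m-m_r)+\frac{m_r}2=\frac m2+\delta(m-m_r)\le\frac m2+\frac{m-m_R}{32}.
\]
By Claim~\ref{clm:value}, the output cuts at least this many edges.

The degree of a uniformly random vertex has mean at most $2m/n$. So by Lemma~\ref{lem:grow}, a round takes expected time $O(1+\ell m/n)$, not counting deletions. With linked adjacency lists, all deletions together take time $O(m)$. Steps~2 and~3 take time $O(n+m)$. Since $\lambda^{-\ell}\le e^{2\delta\ell}=O(n^{14\delta})$, we have $R=\otilde(n^{1+14\delta})$, and the time bound follows.
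\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to handle weights and dense graphs, which we do by sampling as in~\cite{Tre09}. We may assume that $G$ has no loops and has positive total weight. Call the fraction of the total weight that a cut contains its \emph{value}, and let $\mathrm{opt}\ge1/2$ be the largest value in $G$. Set
\[
\delta=\min\{1/32,\,(b-1)/14\},\qquad \eta=(\delta-c)/4 .
\]

Form a multigraph $H$ from $m=\lceil n/\eta^2\rceil=O(n)$ independent samples of an edge of $G$, each drawn with probability proportional to weight. This takes time $\otilde(|E|+n)$. Hoeffding's inequality says that an average of $m$ independent $\{0,1\}$-valued variables differs from its mean by more than $\eta$ with probability at most $2e^{-2\eta^2m}$. Take a union bound over the $2^n$ cuts. Except with probability $2^{n+1}e^{-2n}\le1/(2n)$, the values of every cut in $G$ and in $H$ differ by at most $\eta$.

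Run \Peel{} on $H$ independently $\lceil\log_2(2n)\rceil$ times, and keep the cut that is best in $H$. Abort any run that exceeds four times the expected time bound of Lemma~\ref{lem:peel}, and let it return an arbitrary cut. The total time for these runs is $\otilde(n^{1+14\delta})\le\otilde(n^b)$. By Markov's inequality and Lemma~\ref{lem:peel}, each run finishes with a $(1/2+\delta)$-approximation for $H$ with probability at least $1/2$. So some run does, except with probability $1/(2n)$.

With probability at least $1-1/n$, the value in $G$ of the cut we keep is therefore at least
\[
\Big(\frac12+\delta\Big)(\mathrm{opt}-\eta)-\eta\ \ge\ \Big(\frac12+\delta\Big)\mathrm{opt}-2\eta\ \ge\ \Big(\frac12+\delta-4\eta\Big)\mathrm{opt}\ =\ \Big(\frac12+c\Big)\mathrm{opt}.
\]
This proves the theorem. \qed

\subsection{Running Time/Approximation Ratio Tradeoff}

The table compares Theorem~\ref{thm:main} with the sample values reported in~\cite{KS11}.

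\begin{center}
\begin{tabular}{l|cccccc}
Exponent $b$ & $1.1$ & $1.25$ & $1.44$ & $1.6$ & $2$ & $3$\\ \hline
Kale and Seshadhri & -- & -- & -- & $0.5051$ & $0.5155$ & $0.5727$\\
Theorem~\ref{thm:main} & $0.507$ & $0.517$ & $0.531$ & $0.531$ & $0.531$ & $0.531$
\end{tabular}
\end{center}

Our bound stops improving at $b=23/16$, because we fixed one notion of goodness to keep the proof short. For large $b$ the constants of~\cite{KS11} are better, and tend to the ratio of Trevisan's algorithm. Their theorem asserts only a constant above $1/2$, and we do not recover these larger values.

\section{Conclusions and Further Work}

Repeated voting against a random threshold beats $1/2$ for \maxcut{} in time arbitrarily close to linear. Because the expected volume never grows, the procedure is automatically local, and no separate search for sparse cuts is required.

Two questions remain. The overhead $n^{14\delta}$ comes from the volume lost when opposite votes cancel. Can it be made polylogarithmic while $\delta$ stays constant? And can a voting rule with an equally short analysis reach Soto's factor of $0.614$?

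\begin{thebibliography}{GW95}

\bibitem[AP09]{AP09} R.~Andersen and Y.~Peres. Finding sparse cuts locally using evolving sets. In \emph{STOC}, 2009. arXiv:0811.3779.

\bibitem[DF90]{DF90} P.~Diaconis and J.~A. Fill. Strong stationary times via a new form of duality. \emph{Annals of Probability}, 18(4), 1990.

\bibitem[FR26]{FR26} Y.~Fei and R.~Rubinfeld. Testing bipartiteness in logarithmic rounds. arXiv:2606.13583, 2026.

\bibitem[GR99]{GR99} O.~Goldreich and D.~Ron. A sublinear bipartiteness tester for bounded degree graphs. \emph{Combinatorica}, 19(3), 1999.

\bibitem[GW95]{GW95} M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{Journal of the ACM}, 42(6), 1995.

\bibitem[KS11]{KS11} S.~Kale and C.~Seshadhri. Combinatorial approximation algorithms for MaxCut using random walks. In \emph{Innovations in Computer Science}, pages 367--388, 2011. arXiv:1008.3938.

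\bibitem[LP13]{LP13} A.~Li and P.~Peng. Detecting and characterizing small dense bipartite-like subgraphs by the bipartiteness ratio measure. In \emph{ISAAC}, 2013. arXiv:1209.5045.

\bibitem[MP05]{MP05} B.~Morris and Y.~Peres. Evolving sets, mixing and heat kernel bounds. \emph{Probability Theory and Related Fields}, 133(2), 2005.

\bibitem[MS21]{MS21} P.~Macgregor and H.~Sun. Local algorithms for finding densely connected clusters. In \emph{ICML}, 2021. arXiv:2106.05245.

\bibitem[OT12]{OT12} S.~Oveis Gharan and L.~Trevisan. Approximating the expansion profile and almost optimal local graph clustering. In \emph{FOCS}, 2012. arXiv:1204.2021.

\bibitem[Sot15]{Sot09} J.~A. Soto. Improved analysis of a Max-Cut algorithm based on spectral partitioning. \emph{SIAM Journal on Discrete Mathematics}, 29(1), 2015.

\bibitem[Tre09]{Tre09} L.~Trevisan. Max Cut and the smallest eigenvalue. In \emph{STOC}, 2009. arXiv:0806.1978.

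\end{thebibliography}

\end{document}
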